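\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bL}{\mathbf L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\Efin}{E_{\mathcal{FIN}}}
\newcommand{\Evc}{E_{\mathcal{VCY}}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aff}{Aff}
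\DeclareMathOperator{\tr}{tr}

\title{Splitting and Exponent Theorems for the\\ Relative Assembly Map in $L$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Farrell-Jones Conjecture describes the $L$-theory of a group ring in terms of virtually cyclic subgroups. We study the part of this description that is not seen by the finite subgroups. For every group and arbitrary coefficients we show that the relative assembly map from finite to virtually cyclic subgroups is split injective. So far this was known only under a vanishing hypothesis on lower $K$-groups. We also show that its cokernel is always annihilated by $8$. This is optimal: Farrell's bound $4$ for Cappell's UNil-groups extends to a large class of groups, but it fails for the affine group of $\Z[1/2]$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

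This paper is concerned with the passage from the family $\mathcal{FIN}$ of finite subgroups to the family $\mathcal{VCY}$ of virtually cyclic subgroups in the Farrell-Jones Conjecture for algebraic $L$-theory. We show that this passage always adds a direct summand, and we determine the best universal bound for the exponent of that summand. The main tool is induction over finite affine groups.

Let $G$ be a group and let $\cA$ be an additive $G$-category with involution in the sense of \cite{BR}. Denote by $H^G_*(-;\bL_\cA)$ the $G$-homology theory associated to quadratic $L$-theory with decoration $\langle-\infty\rangle$. If $\cA$ comes from a ring with involution $R$, its value at $G/H$ is $L_*^{\langle-\infty\rangle}(RH)$. The map of classifying spaces $\Efin G\to\Evc G$ induces the \emph{relative assembly map}
\begin{equation}\label{eq:rel}
H_n^G(\Efin G;\bL_\cA)\to H_n^G(\Evc G;\bL_\cA).
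\end{equation}
We write
\[
U_n(G;\cA)=H_n^G(\Evc G,\Efin G;\bL_\cA)
\]
for the relative term. The Farrell-Jones Conjecture \cite{FJ}, \cite{BR} identifies the target of \eqref{eq:rel} with $H_n^G(\pt;\bL_\cA)$. Accounts of it can be found in \cite{LR} and \cite{Lbook}.

\begin{theorem}[Splitting theorem]\label{the:split}
The relative assembly map \eqref{eq:rel} is split injective for every group $G$, every additive $G$-category with involution $\cA$ and every $n\in\Z$.
\end{theorem}

The analogous statement in $K$-theory is due to Bartels \cite{Bar}. His argument also applies to $L$-theory, provided that the $K$-groups of the virtually cyclic subgroups with the given coefficients vanish in all sufficiently negative degrees. See \cite[Chapter~2]{LR} and \cite[Chapter~13]{Lbook}. It has been an open problem whether this hypothesis can be removed. It is used to commute $L$-theory with infinite products, which is not possible in general by a result of Winges \cite{Win}.

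A group $G$ is called \emph{balanced} if an equation $gc^pg^{-1}=c^q$ with $c$ of infinite order always implies $|p|=|q|$. Hyperbolic groups, CAT(0)-groups and subgroups of $GL_n(\Z)$ are balanced. For a commutative ring $A$ let $\Aff(A)$ be the group of maps $x\mapsto ux+v$ with $u\in A^\times$ and $v\in A$. We call $u$ the \emph{multiplier} of such a map.

\begin{theorem}[Exponent theorem]\label{the:exp}
Let $G$ be a group and let $\cA$ be an additive $G$-category with involution.
\begin{enumerate}
\item\label{exp:8} We have $8\cdot U_n(G;\cA)=0$ for all $n\in\Z$.
\item\label{exp:4} If $G$ is balanced, then $4\cdot U_n(G;\cA)=0$ for all $n\in\Z$.
\item\label{exp:sharp} For $G=\Aff(\Z[1/2])$ and coefficients in the ring $\Z$, the group $U_3(G;\Z)$ contains an element of order $8$.
\end{enumerate}
\end{theorem}

The groups $U_n(G;\cA)$ are built from Cappell's UNil-groups \cite{Cap} by a homotopy colimit. They were known to vanish after inverting $2$, see \cite[Chapter~2]{LR}. Farrell \cite{Far} proved that the UNil-groups of amalgamated products of groups are annihilated by $4$. This bound carries over whenever the relative term is a direct sum of UNil-groups, as it is for $\Z^n\rtimes_{-1}\Z/2$ by \cite{CDK}. In general the homotopy colimit may be infinite-dimensional, and we are not aware of any earlier bound on the exponent that is valid for all groups. Assertion \eqref{exp:sharp} shows that the exponent can really grow.

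The bound in \eqref{exp:4} is optimal as well. For the infinite dihedral group one has $U_3(D_\infty;\Z)\cong\operatorname{UNil}_3(\Z;\Z,\Z)$, and this group contains elements of order $4$ by Connolly-Davis \cite{CD} and Banagl-Ranicki \cite{BaR}.

The two theorems have the following immediate consequence.

\begin{corollary}[Assembly for finite subgroups]
Suppose that $G$ satisfies the $L$-theoretic Farrell-Jones Conjecture for the ring with involution $R$. Then the assembly map
\[
H_n^G(\Efin G;\bL_R)\to L_n^{\langle-\infty\rangle}(RG)
\]
is split injective. Its cokernel is annihilated by $8$, and by $4$ if $G$ is balanced.
\end{corollary}

This applies, with arbitrary $R$, to hyperbolic groups and CAT(0)-groups \cite{BLborel} and to virtually solvable groups \cite{Weg}.

\begin{remark}[Methods]
Farrell's proof in \cite{Far} has two ingredients. Transfers to subgroups of large index in $D_\infty$ kill any given element, and a relation holds in Dress's equivariant Witt ring \cite{Dre} of a finite dihedral group. We follow this pattern. The use of the induction theory of a finite quotient of an infinite group goes back to \cite{FH}, and it is carried out for equivariant homology theories in \cite{BLind}. The categories of sequences in Section~\ref{sec:transfer} are a simple form of those in \cite{BLR} and \cite{BLfh}.

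An arbitrary group need not have useful finite quotients. We show that every class in $U_n(G;\cA)$ is nevertheless a sum of classes coming from groups that act on a rational affine line. Reduction modulo powers of an odd prime then provides the finite quotients. Because the prime is odd, the same transfers also produce the splitting. We do not claim that the splitting is natural.
\end{remark}

The sections are the following.\\[2mm]
\begin{tabular}{ll}
\ref{sec:graded}. & Homology Theories Associated to Graded Categories\\
\ref{sec:lattices}. & The Action of Lattices\\
\ref{sec:transfer}. & Transfers to Subgroups of Large Index\\
\ref{sec:affine}. & Induction for Groups Acting on an Affine Line\\
\ref{sec:main}. & Proof of the Splitting Theorem and of the Upper Bounds\\
\ref{sec:eight}. & An Element of Order Eight\\
& References
\end{tabular}

\section{Homology Theories Associated to Graded Categories}\label{sec:graded}

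All categories are small and $\Z$-linear. Involutions are strict; this can always be arranged functorially. Functors commute with the involutions up to a specified coherent natural isomorphism, and isomorphisms of functors respect these data. Let $\cA_\oplus$ be the category obtained from $\cA$ by adjoining finite direct sums, and put $\bL(\cA)=\bL^{\langle-\infty\rangle}(\cA_\oplus)$. We need three standard properties of this spectrum.

\begin{itemize}
\item[(L1)] The functor $\bL$ sends equivalences to weak equivalences. It commutes with filtered colimits and with finite products of additive categories.
\item[(L2)] If an additive category $\cA$ is Karoubi filtered by a subcategory $\cA'$, compatibly with the involution, then $\bL(\cA')\to\bL(\cA)\to\bL(\cA/\cA')$ is a homotopy fibration sequence \cite[Theorem~4.2]{CP}.
\item[(L3)] Let $J$ be a nilpotent ideal in $\cA$ with $J^*=J$. Suppose that the identity functor of $\cA/J$ has an idempotent endomorphism $e$ with $e+e^*=1$. Then $\bL(\cA)$ is weakly contractible.
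\end{itemize}

Here is the reason for (L3). Projective quadratic $L$-groups do not change when one divides by a nilpotent ideal \cite{Wal}. They vanish for $\cA/J$, whose idempotent completion is a product of two categories interchanged by the involution. The same applies to all Laurent extensions of $\cA$, and the lower $L$-groups of $\cA$ are summands in the projective $L$-groups of these extensions \cite[\S17]{Rlower}.

\begin{definition}[Graded category]
A \emph{$G$-graded category} is a category with involution $\cB$ together with decompositions $\mor(B,B')=\bigoplus_{g\in G}\mor_g(B,B')$ such that identities have degree $1$, degrees multiply under composition, and the involution sends degree $g$ to degree $g^{-1}$.

For a $G$-set $T$ let $\cB(T)$ be the category whose objects are the pairs $(B,t)$ with $B\in\cB$ and $t\in T$, with $(B,t)^*=(B^*,t)$ and
\[
\mor\bigl((B,t),(B',t')\bigr)=\bigoplus_{gt=t'}\mor_g(B,B').
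\]
\end{definition}

The category $\cB(T)$ is again $G$-graded, and $\cB(S)(T)=\cB(S\times T)$. The functor $T\mapsto\bL(\cB(T))$ sends disjoint unions to wedges. By \cite{DL} it defines a $G$-homology theory $H^G_*(X;\cB)=\pi_*\bH^G(X;\cB)$. If $X$ is the realization of a simplicial $G$-set $X_\bullet$, then $\bH^G(X;\cB)$ is the realization of $\bL(\cB(X_\bullet))$. In particular
\[
H^G_*(X;\cB(S))=H^G_*(X\times S;\cB).
\]

The crossed product of an additive $G$-category with involution $\cA$ is a $G$-graded category, and the resulting homology theory is $H_*^G(-;\bL_\cA)$. For a ring $R$ we can take the category with one object and endomorphism ring $RG$. Conversely, $G$ acts on $\cB(G)_\oplus$ by right translation, and this $G$-category defines the same homology theory as $\cB$. So the two kinds of coefficients are interchangeable.

A degree preserving functor $\cB\to\cB'_\oplus$ induces a natural transformation $H^G_*(-;\cB)\to H^G_*(-;\cB')$. Two such functors induce the same transformation if they are isomorphic by an isomorphism of degree $1$. Indeed, they extend to a single functor on the category obtained from $\cB$ by adding an isomorphic copy of each object, and the two inclusions of $\cB$ into this category are sections of the same equivalence.

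Let $\bU^G(X;\cB)$ be the homotopy cofiber of $\bH^G(X\times\Efin G;\cB)\to\bH^G(X;\cB)$. Its homotopy groups $U_*^G(X;\cB)$ form a $G$-homology theory, and there is a natural exact sequence
\begin{equation}\label{eq:les}
\cdots\to U^G_{n+1}(X;\cB)\xrightarrow{\partial}H_n^G(X\times\Efin G;\cB)\xrightarrow{i}H_n^G(X;\cB)\to U_n^G(X;\cB)\to\cdots.
\end{equation}
For $X=\Evc G$ the map $i$ is the relative assembly map \eqref{eq:rel}.

For a homomorphism $\phi\colon\Gamma\to G$ let $\phi^*\cB$ be the following $\Gamma$-graded category. Its objects are the pairs $(B,g)$ with $g\in G$, and
\[
\mor_\gamma\bigl((B,g),(B',g')\bigr)=\mor_{g'\phi(\gamma)g^{-1}}(B,B').
\]
An infinite virtually cyclic group maps with finite kernel onto $\Z$ or onto $D_\infty$. It is said to be of \emph{type I} or of \emph{type II} accordingly.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{basic:ind} Let $Z$ be a $\Gamma$-$CW$-complex on which $\ker\phi$ acts freely. Then the sequences \eqref{eq:les} for $(\Gamma,Z,\phi^*\cB)$ and for $(G,G\times_\Gamma Z,\cB)$ are isomorphic.
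\item\label{basic:I} If every isotropy group of $X$ is finite or of type I, then $U^G_*(X;\cB)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{basic:ind} If $\ker\phi$ acts freely on the $\Gamma$-set $T$, then $((B,g),t)\mapsto(B,[g,t])$ is an equivalence $(\phi^*\cB)(T)\to\cB(G\times_\Gamma T)$. This identifies the homology of $Z$ with that of $G\times_\Gamma Z$. It also identifies the homology of $Z\times\phi^*\Efin G$ with that of $(G\times_\Gamma Z)\times\Efin G$. Since $\phi$ is injective on the isotropy groups of $Z$, the map $Z\times\Efin\Gamma\to Z\times\phi^*\Efin G$ is a homotopy equivalence on all fixed point sets.

\eqref{basic:I} It suffices to treat $X=G/V$. By \eqref{basic:ind} we must show that the assembly map of $V$ for the family of finite subgroups is bijective. This is trivial for finite $V$. For $V$ of type I it is the known consequence of the Wang sequence for twisted Laurent extensions in $L^{\langle-\infty\rangle}$-theory, and it needs no hypothesis on the coefficients. See \cite[Lemma~4.2]{Lheis} and, for additive categories, \cite[Chapter~13]{Lbook}.
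\end{proof}

Let $S$ be a finite $G$-set. Define a functor $\cB\to\cB(S)_\oplus$ by $B\mapsto\bigoplus_{s\in S}(B,s)$. It sends a morphism $f$ of degree $g$ to the matrix with the entries $f\colon(B,s)\to(B',gs)$. It induces the \emph{transfer}
\[
\tr_S\colon U^G_*(X;\cB)\to U^G_*(X;\cB(S))=U^G_*(X\times S;\cB).
\]
We have $\tr_{S\times S'}=\tr_{S'}\circ\tr_S$ and $\tr_{S\amalg S'}=(\tr_S,\tr_{S'})$. The transfer is compatible with the isomorphism of Lemma~\ref{lem:basic}~\eqref{basic:ind}.

\section{The Action of Lattices}\label{sec:lattices}

A \emph{$G$-lattice} is a finitely generated free abelian group $M$ with a unimodular symmetric form and an isometric action $\rho$ of $G$. An example is $\Z[S]$ for a finite $G$-set $S$, with $S$ as an orthonormal basis.

A $G$-lattice defines a degree preserving functor $F_M\colon\cB\to\cB_\oplus$. It sends $B$ to $M\otimes B$ and a morphism $f$ of degree $g$ to $\rho(g)\otimes f$. The form on $M$ provides the isomorphism $F_M(B^*)\cong F_M(B)^*$. Denote the induced endomorphism of $H_*^G(-;\cB)$ by $\mu_M$. It comes from a map of spectra and acts on the whole sequence \eqref{eq:les}.

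We abbreviate $\mu_S=\mu_{\Z[S]}$. This is the composite of $\tr_S$ with the map induced by the projection $X\times S\to X$.

\begin{lemma}\label{lem:mu}
Let $M$ and $M'$ be $G$-lattices. The following hold on the homology of every $G$-$CW$-pair, and hence on $U^G_*(X;\cB)$.
\begin{enumerate}
\item\label{mu:ring} We have $\mu_{M\perp M'}=\mu_M+\mu_{M'}$ and $\mu_{M\otimes M'}=\mu_M\circ\mu_{M'}$.
\item\label{mu:met} If $M$ has a $G$-invariant subgroup $N$ with $N=N^\perp$, then $\mu_M=0$.
\item\label{mu:rat} If $\Q\otimes M$ and $\Q\otimes M'$ are equivariantly isometric, then $\mu_M=\mu_{M'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{mu:ring} The functor $F_{M\perp M'}$ is the composite of $(F_M,F_{M'})\colon\cB\to\cB_\oplus\times\cB_\oplus$ with the direct sum. By (L1) the homology theory of the product is the sum of two copies of $H^G_*(-;\cB)$, and the direct sum induces the identity on each copy. The second formula follows from $F_{M\otimes M'}\cong F_M\circ F_{M'}$.

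\eqref{mu:met} The ring $\Lambda=\{\alpha\in\End(M)\mid\alpha(N)\subseteq N\}$ contains $\rho(G)$ and is closed under taking adjoints. Hence $F_M$ factors through the $G$-graded category $\Lambda\otimes\cB$, in which $\Lambda$ has degree $1$. The map $\Lambda\to\End(N)\times\End(M/N)$ is onto, its kernel has square zero, and the involution interchanges the two factors. By (L3) the spectrum $\bL(\Lambda\otimes\cB(T))$ is weakly contractible for all $T$. So the homology theory of $\Lambda\otimes\cB$ is zero.

\eqref{mu:rat} Let $-M'$ be $M'$ with the negative form. Intersect the graph of the isometry with $M\perp-M'$. This gives a subgroup as in \eqref{mu:met}, so $\mu_M+\mu_{-M'}=0$. In the same way $\mu_{M'}+\mu_{-M'}=0$.
\end{proof}

We write $rM$ for the orthogonal sum of $r$ copies of $M$.

\begin{lemma}\label{lem:squares}
Let $M$ and $M'$ be finite-dimensional rational $G$-representations with positive definite invariant forms. Let $\theta\colon M\to M'$ be an equivariant linear isomorphism.
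\begin{enumerate}
\item\label{sq:4} The forms $4M$ and $4M'$ are equivariantly isometric.
\item\label{sq:2} Suppose that $\theta^*\theta$ is a sum of two squares in a commutative algebra of selfadjoint equivariant endomorphisms of $M$. Then $2M$ and $2M'$ are equivariantly isometric.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=\theta^*\theta$. Let $K$ be a commutative algebra of selfadjoint equivariant endomorphisms containing $\alpha$. If $A\in M_r(K)$ satisfies $A^tA=\alpha\cdot I_r$, then $A\circ(\theta^{-1})^{\oplus r}$ is an equivariant isometry $rM'\to rM$. For $r=2$ or $r=4$ such a matrix exists whenever $\alpha$ is a sum of $r$ squares in $K$: take the matrix of multiplication by a complex number or by a quaternion. This proves \eqref{sq:2}.

For \eqref{sq:4} take $K=\Q[\alpha]$. This is a product of totally real number fields, and $\alpha$ is totally positive. By Siegel's theorem \cite{Sie} every totally positive element of a number field is a sum of four squares.
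\end{proof}

\section{Transfers to Subgroups of Large Index}\label{sec:transfer}

In this section $V$ is a group of type II and $F$ is its maximal finite normal subgroup. So $V/F=D_\infty$ is generated by two involutions $a$ and $b$. The next result is a version of Farrell's vanishing result for transfers \cite{Far} with arbitrary coefficients. Its proof uses infinite products of categories, but only through their projections onto the factors.

\begin{theorem}[Vanishing of transfers]\label{the:transfer}
Let $\cB$ be a $V$-graded category and let $x\in U_n^V(\pt;\cB)$. Then there is a number $N$ such that $\tr_S(x)=0$ for every finite $V/F$-set $S$ all of whose orbits have at least $N$ elements.
\end{theorem}

\begin{proof}
Suppose not. Then there are transitive $V/F$-sets $S_k$ for $k\ge1$, of cardinality $m_k\to\infty$, with $\tr_{S_k}(x)\ne0$. By Lemma~\ref{lem:basic}~\eqref{basic:I} their isotropy groups are of type II. Hence the Schreier graph of $S_k$ with respect to $a$ and $b$ is a path with a loop at either end. Number its vertices consecutively by $1,\dots,m_k$. The edges $\{i,i+1\}$ are labelled alternately by $a$ and $b$.

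Continue this pattern to the right, to the left, or in both directions. This defines $V$-sets
\[
T_k^-=\{1,2,\dots\},\qquad T_k^+=\{\dots,m_k-1,m_k\},\qquad T_k^0=\Z,
\]
where $T_k^-$ keeps the loop at $1$ and $T_k^+$ keeps the loop at $m_k$. All three have finite isotropy groups. Folding at the loops gives a commutative square of $V$-maps $T_k^0\to T_k^\pm\to S_k$, each of which is the identity on $\{1,\dots,m_k\}$. Put $c_k=\lfloor m_k/2\rfloor$.

For $j\ge1$ define a $V$-graded category $\cP_j$. An object is a sequence $(A_k)_{k\ge j}$ of objects $A_k\in\cB(S_k)_\oplus$. A morphism of degree $v$ is a sequence of morphisms of degree $v$, and a general morphism is a finite sum of such. Define $\cP_j^-$, $\cP_j^+$ and $\cP_j^0$ in the same way from $T_k^-$, $T_k^+$ and $T_k^0$, but with a condition on the objects. There must be a number $r$, independent of $k$, such that $A_k$ is supported in
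\[
(-\infty,c_k+r],\qquad[c_k-r,\infty),\qquad[c_k-r,c_k+r]
\]
respectively. The folding maps give commutative squares of $V$-graded categories
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\cP_j^0&\longrightarrow&\cP_j^+\\
\downarrow&&\downarrow\\
\cP_j^-&\longrightarrow&\cP_j.
\end{array}
\end{equation}
Dropping initial terms makes them into a directed system. We indicate its colimit by $j=\infty$.

Let $v\in V$, and let $|v|$ be the word length of its image in $D_\infty$. Then $v$ moves each point of each of our $V$-sets by at most $|v|$. If $c_k+r+|v|<m_k$, it therefore acts on the points of $[1,c_k+r]$ in the same way in $T_k^-$ and in $S_k$. This inequality holds for almost all $k$. So $\cP_\infty^-\to\cP_\infty$ is an equivalence onto the full subcategory of objects supported in $[1,c_k+r]$ for some $r$. The corresponding statements hold for $\cP_\infty^+$ and $\cP_\infty^0$.

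Fix a $V$-set $T$. Put $\cA=\cP_\infty(T)_\oplus$, and define $\cA^-$, $\cA^+$ and $\cA^0$ likewise. By the preceding paragraph we may regard the latter three as full subcategories of $\cA$. For every $r$ an object of $\cA$ is the sum of its part supported in $[1,c_k+r]$ and the remaining part. These decompositions are preserved by the involution, and each morphism moves supports by a bounded amount. Hence they form Karoubi filtrations of $\cA$ by $\cA^-$ and of $\cA^+$ by $\cA^0$, and $\cA^+/\cA^0\to\cA/\cA^-$ is an equivalence. By (L2) these four categories give a homotopy pushout of $L$-theory spectra.

This holds for every $T$. So the square \eqref{eq:square} for $j=\infty$ becomes a homotopy pushout under $\bU^V(\pt;-)$. Let $\mathbf P_j$ be the homotopy pushout of
\[
\bU^V(\pt;\cP_j^-)\leftarrow\bU^V(\pt;\cP_j^0)\to\bU^V(\pt;\cP_j^+).
\]
By (L1) the maps $\pi_n(\mathbf P_j)\to U^V_n(\pt;\cP_j)$ become an isomorphism in the colimit over $j$.

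The transfer functors for the sets $S_k$ combine to a degree preserving functor $\cB\to\cP_j$. For some $j$ the image of $x$ in $U_n^V(\pt;\cP_j)$ therefore comes from $\pi_n(\mathbf P_j)$. Let $k\ge j$. Evaluation at $k$ maps the square \eqref{eq:square} to the square formed by $\cB(T_k^0)_\oplus$, $\cB(T_k^\pm)_\oplus$ and $\cB(S_k)_\oplus$. So $\tr_{S_k}(x)$ comes from the homotopy pushout of
\[
\bU^V(T_k^-;\cB)\leftarrow\bU^V(T_k^0;\cB)\to\bU^V(T_k^+;\cB).
\]
These three spectra are weakly contractible, because the isotropy groups are finite. Hence $\tr_{S_k}(x)=0$, a contradiction.
\end{proof}

\section{Induction for Groups Acting on an Affine Line}\label{sec:affine}

Throughout this section we fix
\begin{itemize}
\item a group $\Gamma$, an integer $d\ge1$ and a homomorphism $\rho\colon\Gamma\to\Aff(\Z[1/d])$;
\item a $\Gamma$-$CW$-complex $X$ with virtually cyclic isotropy groups, such that $\rho$ has finite kernel on every isotropy group of type II.
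\end{itemize}

\begin{theorem}[The affine case]\label{the:affine}
Let $\cB$ be a $\Gamma$-graded category.
\begin{enumerate}
\item\label{aff:exp} The groups $U_n^\Gamma(X;\cB)$ are annihilated by $8$. If $d=1$, they are annihilated by $4$.
\item\label{aff:inj} The boundary map $\partial$ in the sequence \eqref{eq:les} for $X$ is zero.
\item\label{aff:pure} Let $q$ divide $8$. Every $x\in U_n^\Gamma(X;\cB)$ with $qx=0$ has a preimage $y\in H_n^\Gamma(X;\cB)$ with $qy=0$.
\end{enumerate}
\end{theorem}

We need four lemmas. The first one will be used again in Section~\ref{sec:main}.

\begin{lemma}\label{lem:line}
A group $V$ of type II has an affine action with finite kernel on an affine line over $\Q$. Any two such actions are related by a unique equivariant affine bijection. The kernel is the maximal finite normal subgroup $F$, and the subgroup acting by translations is of type I.
\end{lemma}

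\begin{proof}
For the existence let the generators $a$ and $b$ of $V/F$ act as two different reflections. Now consider any action with finite kernel. Since $V$ is generated by finite subgroups, all multipliers are $\pm1$. The image is an infinite virtually cyclic subgroup of $\Q\rtimes\{\pm1\}$ generated by reflections, so it is infinite dihedral. It has no non-trivial finite normal subgroup, and hence the kernel is $F$. Thus $a$ and $b$ act as reflections with different centers. An affine bijection between two such lines is equivariant if and only if it matches the centers of $a$ and the centers of $b$.
\end{proof}

Let $\ell$ be an odd prime not dividing $d$. Then $\Gamma$ acts through $\rho$ on
\[
S_k=\Z[1/d]/\ell^k\Z[1/d]=\Z/\ell^k.
\]
It also acts on $T=\{\pm1\}$ by the sign of the multiplier.

\begin{lemma}\label{lem:vanish}
Let $x\in U_n^\Gamma(X;\cB)$. Then $\mu_T(x)=0$, and $\mu_{S_k}(x)=0$ for all sufficiently large $k$.
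\end{lemma}

\begin{proof}
By Lemma~\ref{lem:line} the isotropy groups of $X\times T$ are finite or of type I. So $\mu_T$ factors through the zero group.

For the second claim we show that $\tr_{S_k}(x)=0$ for large $k$. We may assume that $X$ has finitely many equivariant cells. We use induction on their number, for all $\cB$ at once.

Let $X$ be obtained from $X'$ by attaching $\Gamma/V\times D^p$, and let $\phi\colon V\to\Gamma$ be the inclusion. Then $U_n^\Gamma(X,X';\cB)\cong U_{n-p}^V(\pt;\phi^*\cB)$. This group is zero unless $V$ is of type II. In that case $V$ acts on $S_k$ through $V/F$ and contains a non-zero translation. So the minimal size of a $V$-orbit in $S_k$ tends to infinity. By Theorem~\ref{the:transfer} there is a $j$ such that $\tr_{S_j}(x)$ comes from $U_n^\Gamma(X';\cB(S_j))$.

The induction hypothesis for $X'$ and $\cB(S_j)$ now gives $\tr_{S_j\times S_k}(x)=0$ for large $k$. For $k\ge j$ the graph of the projection $S_k\to S_j$ is a $\Gamma$-subset of $S_j\times S_k$ isomorphic to $S_k$. Hence $\tr_{S_k}(x)$ is a component of $\tr_{S_j\times S_k}(x)$ and vanishes.
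\end{proof}

\begin{lemma}\label{lem:unit}
Let $Z$ be a $\Gamma$-$CW$-complex with finite isotropy groups. Then $\mu_{S_k}$ is an automorphism of $H_n^\Gamma(Z;\cB)[1/\ell]$.
\end{lemma}

\begin{proof}
It suffices to treat $Z=\Gamma/H$ for finite $H$. Write $\ell^k=2j+1$. The group $\rho(H)$ is trivial or generated by a reflection, and a reflection has exactly one fixed point in $S_k$. In both cases $S_k$ is isomorphic as an $H$-set to the $\Gamma$-set $S'$ consisting of one point and $j$ copies of $T$. Let $\theta\colon S_k\to S'$ be such an isomorphism. The bijections $\gamma\theta\gamma^{-1}$ depend only on $\gamma H$. They define an isomorphism between the functors induced by $\Z[S_k]$ and $\Z[S']$ on $\cB(\Gamma/H)$.

So $\mu_{S_k}=1+j\mu_T$ on $H_n^\Gamma(\Gamma/H;\cB)$. Since $T\times T\cong T\amalg T$, we have $\mu_T^2=2\mu_T$. Therefore
\[
(1+j\mu_T)(\ell^k-j\mu_T)=\ell^k.\qedhere
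\]
\end{proof}

The next lemma contains the relation on which the induction is based. Put
\[
M_k=2\,\Z[S_k]\perp\Z[T],\qquad M_k'=\Z[S_k\times T]\perp2\,\Z[\pt].
\]

\begin{lemma}\label{lem:relation}
\begin{enumerate}
\item\label{rel:4} If $\ell\equiv-1\bmod 8d$, then $4M_k$ and $4M_k'$ are equivariantly isometric over $\Q$.
\item\label{rel:2} If $d=1$ and $\ell=5$, then $2M_k$ and $2M_k'$ are equivariantly isometric over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{rel:4} By quadratic reciprocity every prime dividing $d$ is a square modulo $\ell$, while $-1$ is not. Hence a negative unit $u$ of $\Z[1/d]$ is not congruent to $1$ modulo $\ell$. An element of $\Gamma$ with negative multiplier therefore has exactly one fixed point in $S_k$, and it has trace $2$ on both $M_k$ and $M_k'$. An element with positive multiplier and $f$ fixed points in $S_k$ has trace $2f+2$ on both. The two actions factor through a finite group, so the rational representations are isomorphic. Now apply Lemma~\ref{lem:squares}~\eqref{sq:4}.

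\eqref{rel:2} For rational representations with positive definite invariant forms write $M\approx M'$ if $2M$ and $2M'$ are equivariantly isometric. Both $2$ and $5$ are sums of two squares. So by Lemma~\ref{lem:squares}~\eqref{sq:2} scaling a form by $2$ or $5$ does not change its class.

Let $\mathbf1$ and $\epsilon$ be the trivial representation and the sign of the multiplier, both with the form $\langle1\rangle$. Let $I\subseteq\Q[S_k]$ be the kernel of the augmentation. Then $\Q[S_k]\approx\mathbf1\perp I$ and $\Q[T]\approx\mathbf1\perp\epsilon$. We obtain
\[
\Q\otimes M_k\approx3\cdot\mathbf1\perp\epsilon\perp I\perp I,\qquad
\Q\otimes M_k'\approx3\cdot\mathbf1\perp\epsilon\perp I\perp(I\otimes\epsilon).
\]
It remains to show that $I\approx I\otimes\epsilon$.

Let $t$ be the operator on $I$ given by translation by $1$. Since $d=1$, an element of $\Gamma$ commutes with $t$ or inverts it, according to the sign of its multiplier. So $\theta=t-t^{-1}$ is an equivariant map $I\to I\otimes\epsilon$. It is bijective, because $\pm1$ are not eigenvalues of $t$. The algebra $\Q[t+t^{-1}]$ consists of selfadjoint equivariant operators. It is the product of the fields $K=\Q(\zeta+\zeta^{-1})$, where $\zeta$ has order $5^i$ for $1\le i\le k$. The component of $\theta^*\theta$ in $K$ is $\alpha=-(\zeta-\zeta^{-1})^2$.

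We claim that the Hilbert symbol $(\alpha,-1)$ is trivial at every place of $K$.
\begin{itemize}
\item At the real places $\alpha$ is positive.
\item At the place over $5$ the element $-1$ is a square.
\item At the other places of odd residue characteristic both entries are units.
\item At a place over $2$ write $(\alpha,-1)=(-\alpha,-1)\cdot(-1,-1)$. The first factor is trivial because $K(\sqrt{-\alpha})=\Q(\zeta)$ is unramified over $2$. The second is trivial because the completion of $K$ contains the quadratic extension $\Q_2(\sqrt5)$ of $\Q_2$.
\end{itemize}
By the Hasse norm theorem $\alpha$ is a sum of two squares in $K$. So Lemma~\ref{lem:squares}~\eqref{sq:2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:affine}]
\eqref{aff:exp} By Dirichlet's theorem there is a prime $\ell\equiv-1\bmod8d$. Lemma~\ref{lem:mu} and Lemma~\ref{lem:relation}~\eqref{rel:4} give
\[
4\,(2\mu_{S_k}+\mu_T)=4\,(\mu_{S_k}\mu_T+2).
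\]
Apply this to $x\in U_n^\Gamma(X;\cB)$ with $k$ large. By Lemma~\ref{lem:vanish} we get $8x=0$. If $d=1$, take $\ell=5$. Then the same equation holds with the factor $2$ in place of $4$, and $4x=0$.

\eqref{aff:inj} Given $x$, choose $k$ with $\mu_{S_k}(x)=0$. Then $\mu_{S_k}(\partial x)=0$. By Lemma~\ref{lem:unit} a power of $\ell$ annihilates $\partial x$. So does $8$, and hence $\partial x=0$.

\eqref{aff:pure} Put $A=H_n^\Gamma(X\times\Efin\Gamma;\cB)$. By \eqref{aff:inj} we can regard $A$ as a subgroup of $H_n^\Gamma(X;\cB)$ with quotient $U_n^\Gamma(X;\cB)$. Choose a preimage $y_0$ of $x$ and a number $k$ with $\mu_{S_k}(x)=0$. Then $qy_0$ and $\mu_{S_k}(y_0)$ both lie in $A$, and
\[
\mu_{S_k}(qy_0)=q\cdot\mu_{S_k}(y_0)\in qA.
\]
By Lemma~\ref{lem:unit} the map $\mu_{S_k}$ is bijective on $A/qA$. Hence $qy_0=qw$ for some $w\in A$. Take $y=y_0-w$.
\end{proof}

\section{Proof of the Splitting Theorem and of the Upper Bounds}\label{sec:main}

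Actions on simplicial complexes are assumed to be such that the stabilizer of a simplex fixes it pointwise. The following lemma supplies the affine actions required in Section~\ref{sec:affine}.

\begin{lemma}\label{lem:develop}
Let $\Gamma$ act cocompactly on a simply connected simplicial complex $Z$, and suppose that all isotropy groups are of type II. Then there are $d\ge1$ and a homomorphism $\rho\colon\Gamma\to\Aff(\Z[1/d])$ which has finite kernel on every isotropy group.

If there is a homomorphism from $\Gamma$ to a balanced group which is injective on all isotropy groups, then we can take $d=1$.
\end{lemma}

\begin{proof}
For every simplex $\sigma$ choose a rational affine line $A_\sigma$ on which $\Gamma_\sigma$ acts with finite kernel. If $\tau$ is a face of $\sigma$, then $\Gamma_\sigma\subseteq\Gamma_\tau$, and Lemma~\ref{lem:line} gives a unique $\Gamma_\sigma$-equivariant affine bijection $A_\sigma\to A_\tau$. For $\gamma\in\Gamma$ it also gives a unique affine bijection $A_\sigma\to A_{\gamma\sigma}$ which is equivariant with respect to conjugation by $\gamma$. For $\gamma\in\Gamma_\sigma$ this is the given action of $\gamma$.

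By uniqueness all these maps are compatible. They form a $\Gamma$-equivariant local system of affine lines on $Z$. Since $Z$ is simply connected, its global sections form an affine line with a $\Gamma$-action, whose restriction to $\Gamma_\sigma$ is $A_\sigma$. A choice of coordinate yields $\rho\colon\Gamma\to\Aff(\Q)$. The group $\Gamma$ is finitely generated, as it acts cocompactly on a connected complex with finitely generated isotropy groups. So the image of $\rho$ lies in $\Aff(\Z[1/d])$ for some $d$.

Let $c$ be an element of infinite order in an isotropy group. Then $\rho(c)$ is a non-zero translation. Since $Z$ is connected, all isotropy groups are commensurable. So for every $\gamma\in\Gamma$ there are non-zero integers $p$ and $q$ with $\gamma c^p\gamma^{-1}=c^q$, and the multiplier of $\rho(\gamma)$ is $q/p$. Under the additional hypothesis $|p|=|q|$, so all multipliers are $\pm1$. After rescaling the coordinate the finitely generated group $\rho(\Gamma)$ lies in $\Aff(\Z)$.
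\end{proof}

We now prove Theorem~\ref{the:split} and assertions \eqref{exp:8} and \eqref{exp:4} of Theorem~\ref{the:exp}.

\begin{proof}
Let $\cB$ be the $G$-graded category associated to $\cA$, and let $X$ be a simplicial model for $\Evc G$. We claim that the three assertions of Theorem~\ref{the:affine} hold for $(G,X,\cB)$, with the condition $d=1$ replaced by the condition that $G$ is balanced.

A virtually cyclic group containing a subgroup of type II is itself of type II. So the points of $X$ with isotropy of type II form a subcomplex $X'$. By Lemma~\ref{lem:basic}~\eqref{basic:I} the remaining cells do not contribute to $U_*^G$. Hence
\[
U_n^G(X;\cB)\cong U_n^G(X';\cB)\cong\operatorname*{colim}_YU_n^G(Y;\cB),
\]
where $Y$ runs through the cocompact $G$-subcomplexes of $X'$. The colimit is filtered, so an element annihilated by $q$ comes from an element annihilated by $q$. By naturality of \eqref{eq:les} it suffices to prove the three assertions for each $Y$.

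Such a $Y$ is a finite disjoint union of complexes $G\times_{G_0}Y_0$ with $Y_0$ connected and $G_0$-cocompact. We may assume that there is only one of them. Let $Z$ be the universal covering of $Y_0$. Let $\Gamma$ be the group of pairs consisting of an element of $G_0$ and a lift of its action to $Z$, and let $\phi\colon\Gamma\to G$ be the projection. The kernel of $\phi$ is the group of deck transformations. It acts freely on $Z$, and $G\times_\Gamma Z=Y$. Moreover $\phi$ maps the isotropy groups of $Z$ isomorphically onto isotropy groups of $Y$.

By Lemma~\ref{lem:basic}~\eqref{basic:ind} we may replace $(G,Y,\cB)$ by $(\Gamma,Z,\phi^*\cB)$. By Lemma~\ref{lem:develop}, Theorem~\ref{the:affine} applies to this triple, with $d=1$ if $G$ is balanced. This proves the claim, and with it the two bounds on the exponent.

We also obtain a short exact sequence
\[
0\to H_n^G(\Efin G;\bL_\cA)\to H_n^G(\Evc G;\bL_\cA)\to U_n(G;\cA)\to0
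\]
in which every element of the quotient has a preimage of the same order. By Pr\"ufer's theorem an abelian group of finite exponent is a direct sum of cyclic groups. Choosing such a preimage for a generator of each summand defines a section.
\end{proof}

\section{An Element of Order Eight}\label{sec:eight}

In this section we prove Theorem~\ref{the:exp}~\eqref{exp:sharp}. Let $G=\Aff(\Z[1/2])$, acting on the real line. The elements
\[
a(x)=-x,\qquad b(x)=2-x,\qquad\tau(x)=2x
\]
satisfy $\tau a\tau^{-1}=a$ and $\tau b\tau^{-1}=bab$.

We first construct the element over an auxiliary category. Consider the complementary half-lines $P_1=(0,\infty)$ and $P_2=(-\infty,0]$. Let $\cQ$ be the category with objects $P_1$ and $P_2$ in which $\mor(P_i,P_j)$ is the free abelian group on
\[
\{g\in G\mid gP_i\subseteq P_j\}.
\]
Composition is multiplication in $G$. The involution interchanges the two objects and sends $g$ to $g^{-1}$. This is a $G$-graded category. There are functors of categories with involution
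\[
\cQ\xrightarrow{e}\Z G\xrightarrow{\operatorname{aug}}\Z,
\]
where $e(g)=g$ and $\operatorname{aug}(g)=1$. The functor $e$ preserves degrees.

\begin{lemma}\label{lem:Qfin}
We have $H_*^G(\Efin G;\cQ)=0$.
\end{lemma}

\begin{proof}
We show that $\bL(\cQ(G/H))$ is weakly contractible for finite $H$. Choose representatives $g$ for the cosets, and attach to the object $(P_i,gH)$ the half-line $g^{-1}P_i$. The involution replaces a half-line by its complement. The morphisms between objects with half-lines $P$ and $P'$ have the basis $\{h\in H\mid hP\subseteq P'\}$.

By (L1) it suffices to treat a full subcategory with finitely many objects which is invariant under the involution. The basis elements with $hP\ne P'$ span an ideal $J$. It is nilpotent, because only finitely many half-lines and their $H$-translates occur. Modulo $J$ there are no non-zero morphisms between an open and a closed half-line. The involution interchanges these two kinds of objects. So (L3) applies.
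\end{proof}

For a spectrum $\mathbf E$ let $\pi_n(\mathbf E;\Z/2^\infty)$ denote homotopy with coefficients in $\Z[1/2]/\Z$. If all homotopy groups of $\mathbf E$ are $2$-primary torsion groups, the Bockstein map is a natural isomorphism
\begin{equation}\label{eq:bock}
\pi_n(\mathbf E;\Z/2^\infty)\cong\pi_{n-1}(\mathbf E).
\end{equation}

\begin{lemma}\label{lem:z}
There is an element $z\in\pi_4(\bL(\cQ);\Z/2^\infty)$ whose image in $\pi_4(\bL(\Z);\Z/2^\infty)$ has order $8$.
\end{lemma}

\begin{proof}
We use Ranicki's natural cofibration sequence $\bL^{\mathrm{quad}}\to\bL^{\mathrm{sym}}\to\widehat\bL$ of $4$-periodic $L$-theory spectra with decoration $h$, see \cite{Rblue}. The group $\widehat L_n=\pi_n(\widehat\bL)$ is the cobordism group of $n$-dimensional symmetric Poincar\'e pairs with a quadratic structure on the boundary. It is a $2$-primary torsion group, since the product with the $E_8$-form is inverse to symmetrization up to multiplication by $8$. For the integers we have
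\[
L_4^{\mathrm{sym}}(\Z)=\Z,\qquad L_5^{\mathrm{sym}}(\Z)=\Z/2,\qquad\widehat L_4(\Z)=\Z/8,
\]
and a closed symmetric complex of odd signature represents a generator of $\widehat L_4(\Z)$.

We construct a class in $\widehat L_4(\cQ)$ that maps to such a generator. Put $Q=P_1\oplus P_2$ and
\[
\psi=\begin{pmatrix}a&1\\0&b\end{pmatrix}\colon Q\to Q^*,\qquad
g=\begin{pmatrix}1&b\\0&1\end{pmatrix}\colon Q\to Q.
\]
These are morphisms in $\cQ_\oplus$, since $aP_1\subseteq P_2$ and $bP_2\subseteq P_1$. The matrix $\psi-\psi^*$ is the standard symplectic matrix. So $(Q,\psi)$ is a non-singular $(-1)$-quadratic form. It is of the kind used by Cappell \cite{Capsum} for the infinite dihedral group. We compute
\[
g^*\psi g=\begin{pmatrix}a&1+ab\\ba&bab+2b\end{pmatrix}
=\begin{pmatrix}a&1\\0&bab\end{pmatrix}+\chi+\chi^*,
\qquad\chi=\begin{pmatrix}0&ab\\0&b\end{pmatrix}.
\]
The element $\tau$ is an automorphism of both $P_1$ and $P_2$. Since $\tau^{-1}a\tau=a$ and $\tau^{-1}bab\tau=b$, the map $h=g\tau$ is an automorphism of the quadratic form $(Q,\psi)$. It preserves the summand $P_1$, which is a lagrangian of the underlying $(-1)$-symmetric form.

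Regard $(Q,\psi)$ as a $2$-dimensional quadratic Poincar\'e complex concentrated in degree $1$. The lagrangian defines a symmetric null-cobordism $Q\to Q/P_1$, and $h$ acts on this pair. Form the algebraic mapping torus, that is, glue the two ends of the mapping cylinder of $h$ (compare \cite[Chapter~24]{Rknot}). We get a $3$-dimensional quadratic Poincar\'e complex $C$ and a $4$-dimensional symmetric Poincar\'e pair $C\to W$, where
\[
C=\bigl(Q\xrightarrow{1-h}Q\bigr),\qquad W=\bigl(P_2\xrightarrow{1-\tau}P_2\bigr)
\]
are concentrated in degrees $2$ and $1$. For degree reasons the symmetric structures on $Q$ and on $Q\to Q/P_1$ admit no non-zero homotopies. So the boundary of the pair is the symmetrization of $C$. Let $w\in\widehat L_4(\cQ)$ be the class of the pair.

Apply $\operatorname{aug}\circ e$, and denote the resulting complexes by $C_\Z$ and $W_\Z$. The map $1-h$ becomes $\left(\begin{smallmatrix}0&-1\\0&0\end{smallmatrix}\right)$. So $C_\Z$ is homotopy equivalent to the complex with one copy of $\Z$ in each of the degrees $1$ and $2$ and zero differential. Let $W'$ be $\Z$ in degree $2$. It has no non-zero $3$-dimensional quadratic structure. Hence the projection $C_\Z\to W'$ is a quadratic pair, and Poincar\'e duality for $C_\Z$ shows that it is a Poincar\'e pair.

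The image of $w$ in $\widehat L_4(\Z)$ is therefore represented by the closed symmetric complex $W_\Z\cup_{C_\Z}W'$. Its Euler characteristic is $0+1-0=1$, so its signature is odd. Thus $w$ maps to a generator of $\Z/8$.

By \eqref{eq:bock} we can view $w$ as an element of $\pi_5(\widehat\bL(\cQ);\Z/2^\infty)$. Let $z$ be its image under the boundary map to $\pi_4(\bL^{\mathrm{quad}}(\cQ);\Z/2^\infty)$, followed by the change of decoration. For the ring $\Z$ this boundary map is injective, because the values above give $\pi_5(\bL^{\mathrm{sym}}(\Z);\Z/2^\infty)=0$. The change of decoration is an equivalence for $\Z$. By naturality the image of $z$ has order $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:exp}~\eqref{exp:sharp}]
The group $G$ is solvable. By Wegner's theorem \cite{Weg} it satisfies the $L$-theoretic Farrell-Jones Conjecture for all additive $G$-categories with involution. So for every $G$-graded category $\cB$ there is a natural cofibration sequence
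\[
\mathbf A(\cB)\xrightarrow{i}\bL(\cB)\to\bU(\cB),
\]
where $\mathbf A(\cB)=\bH^G(\Efin G;\cB)$ and $\bU(\cB)=\bU^G(\Evc G;\cB)$.

We apply Section~\ref{sec:affine} with $\rho=\operatorname{id}$, $d=2$, $\ell=3$ and $X=\Evc G$. By Lemma~\ref{lem:vanish} and \eqref{eq:bock}, every element of $\pi_*(\bU(\cB);\Z/2^\infty)$ is annihilated by $\mu_{S_k}$ for large $k$. By Lemma~\ref{lem:unit} the map $\mu_{S_k}$ is bijective on $\pi_*(\mathbf A(\cB);\Z/2^\infty)$. Hence the boundary maps vanish, and $i$ is injective on homotopy with coefficients in $\Z/2^\infty$.

Let $z$ be as in Lemma~\ref{lem:z}. By Lemma~\ref{lem:Qfin} we have $\bL(\cQ)\simeq\bU(\cQ)$. So $\mu_{S_k}(z)=0$ for some $k$. Let
\[
u\in\pi_4(\bU(\Z G);\Z/2^\infty)\cong U_3(G;\Z)
\]
be the image of $e_*(z)$. We know that $8u=0$.

Suppose that $4u=0$. Then $4e_*(z)=i(y)$ for some $y\in\pi_4(\mathbf A(\Z G);\Z/2^\infty)$. We get
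\[
i(\mu_{S_k}(y))=4e_*(\mu_{S_k}(z))=0.
\]
Both $i$ and $\mu_{S_k}$ are injective here, so $y=0$ and $4e_*(z)=0$. This contradicts Lemma~\ref{lem:z}, by which $\operatorname{aug}_*e_*(z)$ has order $8$. Hence $u$ has order $8$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BaR} M.~Banagl and A.~Ranicki. Generalized Arf invariants in algebraic $L$-theory. \emph{Adv. Math.} 199 (2006).

\bibitem{Bar} A.~Bartels. On the domain of the assembly map in algebraic $K$-theory. \emph{Algebr. Geom. Topol.} 3 (2003).

\bibitem{BLind} A.~Bartels and W.~L\"uck. Induction theorems and isomorphism conjectures for $K$- and $L$-theory. \emph{Forum Math.} 19 (2007).

\bibitem{BLborel} A.~Bartels and W.~L\"uck. The Borel conjecture for hyperbolic and CAT(0)-groups. \emph{Ann. of Math.} 175 (2012).

\bibitem{BLfh} A.~Bartels and W.~L\"uck. The Farrell-Hsiang method revisited. \emph{Math. Ann.} 354 (2012).

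\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich. The $K$-theoretic Farrell-Jones conjecture for hyperbolic groups. \emph{Invent. Math.} 172 (2008).

\bibitem{BR} A.~Bartels and H.~Reich. Coefficients for the Farrell-Jones conjecture. \emph{Adv. Math.} 209 (2007).

\bibitem{Capsum} S.~E. Cappell. On connected sums of manifolds. \emph{Topology} 13 (1974).

\bibitem{Cap} S.~E. Cappell. Unitary nilpotent groups and Hermitian $K$-theory. I. \emph{Bull. Amer. Math. Soc.} 80 (1974).

\bibitem{CP} G.~Carlsson and E.~K. Pedersen. Controlled algebra and the Novikov conjectures for $K$- and $L$-theory. \emph{Topology} 34 (1995).

\bibitem{CD} F.~X. Connolly and J.~F. Davis. The surgery obstruction groups of the infinite dihedral group. \emph{Geom. Topol.} 8 (2004).

\bibitem{CDK} F.~X. Connolly, J.~F. Davis and Q.~Khan. Topological rigidity and $H_1$-negative involutions on tori. \emph{Geom. Topol.} 18 (2014).

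\bibitem{DL} J.~F. Davis and W.~L\"uck. Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory. \emph{$K$-Theory} 15 (1998).

\bibitem{Dre} A.~W.~M. Dress. Induction and structure theorems for orthogonal representations of finite groups. \emph{Ann. of Math.} 102 (1975).

\bibitem{Far} F.~T. Farrell. The exponent of UNil. \emph{Topology} 18 (1979).

\bibitem{FH} F.~T. Farrell and W.~C. Hsiang. Rational $L$-groups of Bieberbach groups. \emph{Comment. Math. Helv.} 52 (1977).

\bibitem{FJ} F.~T. Farrell and L.~E. Jones. Isomorphism conjectures in algebraic $K$-theory. \emph{J. Amer. Math. Soc.} 6 (1993).

\bibitem{Lheis} W.~L\"uck. $K$- and $L$-theory of the semi-direct product of the discrete 3-dimensional Heisenberg group by $\Z/4$. \emph{Geom. Topol.} 9 (2005).

\bibitem{Lbook} W.~L\"uck. \emph{Isomorphism Conjectures in $K$- and $L$-Theory}. Springer, 2025.

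\bibitem{LR} W.~L\"uck and H.~Reich. The Baum-Connes and the Farrell-Jones conjectures in $K$- and $L$-theory. In \emph{Handbook of $K$-Theory}. Springer, 2005.

\bibitem{Rblue} A.~Ranicki. \emph{Algebraic $L$-Theory and Topological Manifolds}. Cambridge University Press, 1992.

\bibitem{Rlower} A.~Ranicki. \emph{Lower $K$- and $L$-Theory}. Cambridge University Press, 1992.

\bibitem{Rknot} A.~Ranicki. \emph{High-Dimensional Knot Theory}. Springer, 1998.

\bibitem{Sie} C.~L. Siegel. Darstellung total positiver Zahlen durch Quadrate. \emph{Math. Z.} 11 (1921).

\bibitem{Wal} C.~T.~C. Wall. On the classification of Hermitian forms. III. Complete semilocal rings. \emph{Invent. Math.} 19 (1973).

\bibitem{Weg} C.~Wegner. The Farrell-Jones conjecture for virtually solvable groups. \emph{J. Topol.} 8 (2015).

\bibitem{Win} C.~Winges. A note on the $L$-theory of infinite product categories. \emph{Forum Math.} 25 (2013).

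\end{thebibliography}

\end{document}
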